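\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dsquare}{\mathop{\square}\displaylimits}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\osc}{osc}
\newcommand{\VaR}{\mathrm{VaR}}
\newcommand{\KP}{\mathrm{KP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Existence of Optimal Allocations with Distortion Risk Measures and Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

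\begin{document}
\maketitle

\begin{abstract}
We study unconstrained risk sharing among agents whose distortion functions may be neither concave nor convex. For two agents, Ghossoub, Ren and Wang characterized when the inf-convolution is finite. We extend their theorem to any number of agents with arbitrary distortion functions. The test involves only gambles with at most $1+\sum_i\kappa_i$ outcomes, where $\kappa_i$ counts the convex parts of the $i$th distortion function, and this bound is sharp. We then prove that finiteness implies the existence of optimal allocations when the distortion functions are left-continuous with finitely many inflection points and an independent randomization is available. The shares are bounded by a constant multiple of the range of the aggregate risk. With two agents, only one needs to have finitely many inflection points. Examples show that none of the three assumptions can be dropped. Finally, deciding finiteness is coNP-complete already for three agents using mixtures of Value-at-Risk.
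\end{abstract}

\section{Introduction}

When all agents are risk averse, the existence of optimal allocations rests on the comonotonic improvement theorem of \citet{LM94}. The search can be confined to comonotonic allocations, and these form a compact set up to cash transfers. Without risk aversion, two things can go wrong. The agents may lower their total risk without limit by betting with one another. Even if they cannot, approaching the optimal value may require larger and larger bets. This paper asks when these failures occur for distortion risk measures.

Existence is well understood for law-invariant convex risk measures \citep{JST08,FS08}, and more generally for risk measures consistent with second-order stochastic dominance \citep{MW20,L24}. Outside this class, the available results mostly concern families for which the problem can be solved explicitly. Quantile-based risk measures are treated by \citet{ELW18}, \citet{WW20} and \citet{LMWW22}. For a family of piecewise linear inverse S-shaped distortions, \citet{LLT25} show that an optimum exists exactly when the aggregate risk is bounded from above. Risk-seeking agents are studied by \citet{Lau24} and \citet{GRW24}, with a bound imposed on the shares. The Pareto frontier under such constraints is the subject of \citet{GRW26}.

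The closest work is \citet{GRW25}. Their Theorem~2 states that, for two agents with arbitrary distortion functions, the inf-convolution on $L^\infty$ is finite if and only if $h_1(t)+h_2(1-t)\ge1$ for all $t$. This leaves two questions open. The first is what replaces this condition for three or more agents, where its direct analogue is not sufficient (Example~\ref{ex:three}). The second is whether a finite infimum is attained. It need not be, even for two smooth distortion functions and a Bernoulli risk (Example~\ref{ex:smooth}).

We address both questions. Theorem~\ref{th:red} reduces the sharing of a Bernoulli risk among $n$ agents to allocations with few outcomes. It yields a necessary and sufficient condition for finiteness, valid for every $n$ and all distortion functions (Theorem~\ref{th:fin}). Theorem~\ref{th:ex} shows that the same condition characterizes the existence of optimal allocations when the distortion functions are left-continuous and piecewise concave or convex, and the agents can randomize. This covers any mix of risk-averse, risk-seeking, S-shaped, inverse S-shaped and quantile-based agents. For two agents, Theorem~\ref{th:two} allows one distortion function to have any shape, and gives a bound on the shares whose order is optimal.

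Some of our tools are adapted from earlier work. The allocations in Theorem~\ref{th:red} are built on the minimal balanced collections of \citet{S67}. Moving all but one variable out of the concave region of a separable objective is a classical device, in the spirit of \citet{AE76}. Comonotonic improvement on each cell of a partition, followed by a recession argument, was used by \citet{L24} for heterogeneous beliefs. In our setting the cells depend on the allocation, and some agents are risk seeking on them.

Section~\ref{s:form} sets up the problem and Section~\ref{s:red} proves the reduction. Section~\ref{s:whole} contains the main results, and Section~\ref{s:sharp} shows that they are sharp. Section~\ref{s:app} gives applications and Section~\ref{s:con} concludes.

\section{Problem formulation}\label{s:form}

Fix an atomless probability space $(\Omega,\mathcal F,\p)$ and $n\ge2$, and let $[n]=\{1,\dots,n\}$. Random variables are bounded, represent losses, and are identified when almost surely equal. We call a random variable \emph{simple} if it takes finitely many values, and we write $\osc(X)=\esssup X-\essinf X$. The set $\cX^\perp$ consists of all $X\in L^\infty$ for which there is a uniform random variable independent of $X$. It contains every simple $X$.

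For an increasing $h:[0,1]\to\R$ with $h(0)=0$, let
\[
\rho_h(X)=\int_0^\infty h(\p(X>x))\,\mathrm dx+\int_{-\infty}^0\big(h(\p(X>x))-h(1)\big)\,\mathrm dx .
\]
The class $\cH$ of distortion functions consists of those $h$ with $h(1)=1$. The dual of $h\in\cH$ is $\tilde h(t)=1-h(1-t)$. For $\alpha\in[0,1)$, the Value-at-Risk $\VaR_\alpha$ has distortion function $\id_{\{t>\alpha\}}$.

Agent $i\in[n]$ uses $\rho_{h_i}$ with $h_i\in\cH$. An \emph{allocation} of $X$ is a vector $(X_1,\dots,X_n)\in(L^\infty)^n$ with sum $X$, and its \emph{total risk} is $\sum_i\rho_{h_i}(X_i)$. The inf-convolution
\[
\Phi(X)=\dsquare_{i=1}^n\rho_{h_i}(X)
\]
is the infimum of the total risk over all allocations of $X$. For $X\ge0$, we write $\Phi^+(X)$ for the infimum over nonnegative allocations. An allocation attaining $\Phi(X)$ is \emph{optimal}; this is equivalent to Pareto optimality \citep[Proposition~1]{ELW18}. An allocation of $0$ is a \emph{gamble}. The market is \emph{viable} if no gamble has negative total risk.

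We use the following standard facts, where $\le_{\rm cx}$ denotes convex order.
\begin{itemize}
\item[(F1)] For $h\in\cH$, the functional $\rho_h$ is monotone, translation invariant, positively homogeneous, comonotonic additive and $1$-Lipschitz on $L^\infty$. Moreover, $\rho_h(-X)=-\rho_{\tilde h}(X)$.
\item[(F2)] If $h$ is concave, then $Y\le_{\rm cx}Z$ implies $\rho_h(Y)\le\rho_h(Z)$. If $h$ is convex, then $\rho_h$ is superadditive \citep{WWW20}.
\item[(F3)] If $Y_1,\dots,Y_k$ have sum $Y$, there are increasing functions $f_i$ with $\sum_if_i(Y)=Y$ and $f_i(Y)\le_{\rm cx}Y_i$ \citep{LM94,LR08}.
\item[(F4)] If $Y'$ has the law of $Y$ and is comonotonic with $X$, then $X-Y'\le_{\rm cx}X-Y$ \citep{T80}.
\end{itemize}
For simple $X$, the infima $\Phi(X)$ and $\Phi^+(X)$ may be taken over simple allocations. Indeed, one can round the first $n-1$ shares down to a fine grid, give the remainder to agent $n$, and apply (F1).

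We next measure how often an agent's risk attitude changes. The \emph{index} $\kappa(h)$ is the least number of intervals $J_1,\dots,J_\kappa\subseteq(0,1)$, singletons allowed, such that
\begin{itemize}
\item $h$ is convex on each $J_k$;
\item $\bigcup_kJ_k$ is relatively closed in $(0,1)$, and $h$ is concave on the closure of each component of $(0,1)\setminus\bigcup_kJ_k$.
\end{itemize}
If no finite family exists, then $\kappa(h)=\infty$. We write $\kappa_i=\kappa(h_i)$. Concave functions have index $0$. Convex functions have index at most $1$, as do continuous S-shaped and inverse S-shaped functions. A mixture of $k$ VaRs has index at most $k$.

We say that $h$ \emph{has $r$ pieces} if there are $0=\tau_0<\dots<\tau_r=1$ such that $h$ is concave or convex on each $(\tau_{j-1},\tau_j)$. A left-continuous $h\in\cH$ has finitely many pieces if and only if its index is finite.

\section{Problem reduction}\label{s:red}

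We first consider nonnegative allocations of an indicator, which will be described by square matrices. A \emph{design of size $K$} consists of an invertible matrix $M\in\{0,1\}^{K\times K}$ and an owner $\iota(e)\in[n]$ for each column $e$, subject to two requirements:
\begin{itemize}
\item all entries of $\mu=M^{-1}(1,\dots,1)^\top$ are strictly positive;
\item any two columns with the same owner are ordered coordinatewise.
\end{itemize}
The rows represent outcomes. Agent $\iota(e)$ pays the stake $\mu_e$ in the outcomes marked by column $e$, and the payments in each outcome add up to one. If the outcomes have probabilities $\pi$, then the columns have probabilities $p=M^\top\pi$, and the total risk is
\[
c(p)=\sum_{e=1}^K\mu_e\,h_{\iota(e)}(p_e).
\]
The design is \emph{admissible} if each agent $i$ owns at most $\kappa_i$ columns, except that one agent may own $\kappa_i+1$. In particular, $K\le1+\sum_i\kappa_i$. For $x\in[0,1]$, define
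\begin{equation}\label{eq:H}
H(x)=\inf\Big\{c(M^\top\pi):(M,\iota)\text{ is admissible},\ \pi\in\R_+^K,\ \textstyle\sum_s\pi_s=x\Big\}.
\end{equation}
When the indices are finite, there are only finitely many admissible designs.

\begin{theorem}\label{th:red}
Let $h_1,\dots,h_n\in\cH$ and $A\in\mathcal F$ with $x=\p(A)>0$.
\begin{itemize}
\item[(i)] Suppose that a nonnegative allocation of $\id_A$ takes $N<\infty$ values on $A$ and has total risk less than $\theta$. Then $c(M^\top\pi)<\theta$ for some admissible design of size $K\le N$ and some $\pi\in\R^K_+$ with sum $x$.
\item[(ii)] It holds that $\Phi^+(\id_A)=H(x)$.
\item[(iii)] If each $h_i$ is left-continuous with finite index, then $\Phi^+(\id_A)$ is attained by an allocation taking at most $1+\sum_i\kappa_i$ values on $A$.
\end{itemize}
\end{theorem}

\begin{proof}
A \emph{split} is a finite family of stakes $\mu_e>0$, events $A_e\subseteq A$ and owners $\iota(e)$, such that $\sum_e\mu_e\id_{A_e}=\id_A$ and events with a common owner are nested. It defines the allocation $X_i=\sum_{\iota(e)=i}\mu_e\id_{A_e}$. By comonotonic additivity, the total risk is $\sum_e\mu_eh_{\iota(e)}(\p(A_e))$.

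Every simple nonnegative allocation of $\id_A$ comes from a split formed by the upper level sets of its components. Since the space is atomless, every design and every $\pi\in\R^K_+$ with sum $x$ also give a split, with total risk $c(M^\top\pi)$. Hence (ii) follows from (i). Part (iii) follows from (ii), because there are finitely many designs to consider and $c$ is lower semicontinuous. We prove (i) in three steps.

\emph{Step 1: independence.} If the indicators in a split are linearly dependent, then a term can be removed without raising the total risk or changing the other events. This is clear if some $A_e$ is null. Otherwise, let $\sum_e\nu_e\id_{A_e}=0$ with $\nu\ne0$. Taking expectations shows that $\nu$ has entries of both signs, so $\{s:\mu+s\nu\ge0\}$ is a compact interval around $0$. The total risk is affine in $s$. Thus it does not increase at one of the endpoints, and there a stake vanishes.

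Applied repeatedly to the given allocation, this produces a split with at most $N$ terms and total risk less than $\theta$. Let $K\le N$ be the least number of terms in any split with total risk less than $\theta$. Every such split with $K$ terms has linearly independent indicators. A design of size one is always admissible, so we may assume $K\ge2$.

\emph{Step 2: a simplex of probabilities.} Take such a split with $K$ terms. On $A$, the vector $(\id_{A_e})_e$ takes values in the hyperplane $\{z:\mu^\top z=1\}$, which has dimension $K-1$. By Carath\'eodory's theorem, its conditional mean given $A$ is a convex combination of at most $K$ of its values. Realizing this combination on $A$ gives a split with the same stakes, owners and probabilities $\p(A_e)$. Its indicators are linearly independent, so exactly $K$ values are used, and they form the rows of an invertible matrix $M$. We have obtained a design.

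The set $\Delta=\{M^\top\pi:\pi\in\R^K_+,\ \sum_s\pi_s=x\}$ is a $(K-1)$-dimensional simplex in the hyperplane $\{p:\mu^\top p=x\}$, and $c<\theta$ somewhere on $\Delta$. At a point of its relative boundary, some $\pi_s$ is zero, so the corresponding split has dependent indicators. Therefore $c\ge\theta$ on the relative boundary. This gives the following principle.
\begin{itemize}
\item[$(*)$] If a segment in $[0,1]^K\cap\{p:\mu^\top p=x\}$ starts in $\Delta$, and $c<\theta$ along it, then it lies in the relative interior of $\Delta$.
\end{itemize}
In the relative interior we have $0<p_e<x$ for all $e$. Indeed, no column is zero, and a column of ones would force $\mu$ to be a unit vector. Also, $p_e\ne p_f$ there whenever $e\ne f$ have the same owner, since these columns are distinct and ordered.

\emph{Step 3: counting columns.} For each agent with finite index, fix intervals $J_k$ as in the definition. Call a coordinate $p_e$ \emph{exposed} if its owner has finite index and $p_e$ lies in none of that owner's intervals. Among all $p\in\Delta$ with $c(p)<\theta$, choose one with the fewest exposed coordinates.

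Suppose that two coordinates $p_e,p_f$ of one agent lie in the same $J_k$. Move both linearly to $(\mu_ep_e+\mu_fp_f)/(\mu_e+\mu_f)$. Along this segment $c$ is convex, and its final value is at most $c(p)$ by Jensen's inequality. By $(*)$, the endpoint lies in the relative interior of $\Delta$. This is impossible, since the two coordinates are equal there.

Suppose that two coordinates $p_e,p_f$ are exposed. Replace them by $p_e+s/\mu_e$ and $p_f-s/\mu_f$, for those $s$ that keep each in the closure of its component. These $s$ form a compact interval around $0$, on which $c$ is concave. Hence $c\le c(p)$ all the way from $0$ to one of the endpoints. By $(*)$, that endpoint lies in the relative interior of $\Delta$, so its coordinates are in $(0,1)$. One of the two coordinates has thus reached an interval $J_k$, contrary to the choice of $p$.

Each $J_k$ therefore holds at most one coordinate of its agent, and at most one coordinate is exposed in total. The design is admissible.
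\end{proof}

\begin{remark}\label{rem:two}
Since every design gives an allocation, $H$ is unchanged if all designs are allowed in \eqref{eq:H}. Let $n=2$, and let agent $i$ own $k_i$ columns. The payment of either agent determines the row, so $k_1+k_2=K\le\min\{k_1,k_2\}+1$. Thus $K=1$, or $M$ is a $2\times2$ permutation matrix with two different owners. It follows that
\[
H(x)=h_1\dsquare h_2(x):=\inf_{0\le t\le x}\{h_1(t)+h_2(x-t)\}.
\]
Theorem~\ref{th:red} therefore extends the two-agent Bernoulli formula in Theorem~5 of \citet{GRW25}.
\end{remark}

\begin{remark}
Suppose that each $h_i$ is continuous on $[0,1]$ and differentiable on $(0,1)$. In Step~2, the minimum of $c$ over $\Delta$ is attained in the relative interior, so the slopes $h'_{\iota(e)}(p_e)$ are all equal there. For $K\ge2$, it suffices in \eqref{eq:H} to consider probabilities with this property.
\end{remark}

\section{Allocations in the whole space}\label{s:whole}

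A natural guess for $n$ agents is that the market is viable if $\sum_ih_i(p_i)\ge1$ for all probability vectors $(p_1,\dots,p_n)$. This tests only the gambles in which a single agent pays the whole amount, and it is not enough.

\begin{example}\label{ex:three}
Let three agents have the same inverse S-shaped distortion function $h=\tilde h$, strictly concave on $[0,1/2]$. Take $p_1\le p_2\le p_3$ with sum one. If $p_3\le1/2$, then $h(p_i)\ge p_i$ for each $i$. Otherwise, $h(p_1)+h(p_2)\ge h(1-p_3)=1-h(p_3)$. In both cases $\sum_ih(p_i)\ge1$. However, if $A_1,A_2,A_3$ partition $\Omega$ into equally likely events, the gamble $G_i=\id_{A_i^c}-2/3$ has total risk $3h(2/3)-2=1-3h(1/3)<0$.
\end{example}

\subsection{Finiteness for $n$ general agents}

The correct condition uses the function $H$ in \eqref{eq:H}.

\begin{theorem}\label{th:fin}
For any $n\ge2$ and $h_1,\dots,h_n\in\cH$, the following are equivalent.
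\begin{itemize}
\item[(i)] $H(1)=1$; that is, $c(M^\top\pi)\ge1$ for every admissible design and every probability vector $\pi$.
\item[(ii)] The market is viable.
\item[(iii)] $\Phi(a)=a$ for all $a\in\R$.
\item[(iv)] $\Phi(X)>-\infty$ for all $X\in L^\infty$.
\item[(v)] $\Phi(X)>-\infty$ for some $X\in L^\infty$.
\end{itemize}
In particular, a market that is not viable has a gamble with negative total risk and at most $1+\sum_i\kappa_i$ outcomes.
\end{theorem}

\begin{proof}
Clearly $\Phi^+(1)\le1$. If a gamble $(G_i)_i$ has negative total risk, then $a=-\sum_i\essinf G_i>0$. The shares $(G_i-\essinf G_i)/a$ form a nonnegative allocation of $1$ with total risk less than $1$. Conversely, subtracting $1$ from one share of such an allocation gives a gamble with negative total risk. So (i) and (ii) are equivalent by Theorem~\ref{th:red}, which also gives the last statement.

By positive homogeneity, $\Phi(0)=0$ in a viable market and $\Phi(0)=-\infty$ otherwise. Monotonicity and translation invariance give
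\[
\Phi(0)+\essinf X\le\Phi(X)\le\Phi(0)+\esssup X,
\]
and the remaining equivalences follow.
\end{proof}

By Remark~\ref{rem:two}, the case $n=2$ is Theorem~2 of \citet{GRW25}. For $n\ge3$, the size of the test is governed by the number of changes in the agents' risk attitudes. Proposition~\ref{pr:sharp} shows that this dependence cannot be avoided.

\subsection{Existence of optimal allocations}

To pass from finiteness to existence, we need a bound on the shares. We obtain it by dividing each agent's outcomes, according to rank, into events on which the agent has a single risk attitude.

Let $h\in\cH$ be left-continuous with $r$ pieces and breakpoints $\tau_j$. For $j\in[r]$, put $w_j=h(\tau_{j-1}+)-h(\tau_{j-1})$, $g_j(0)=0$ and
\[
g_j(s)=h\big(\tau_{j-1}+s(\tau_j-\tau_{j-1})\big)-h(\tau_{j-1}+),\qquad s\in(0,1].
\]
Each $g_j$ is increasing, continuous, and either concave or convex. A system of \emph{bands} is a partition $B_1,\dots,B_r$ of $\Omega$ with $\p(B_j)=\tau_j-\tau_{j-1}$. We call $B_j$ \emph{concave} if $g_j$ is concave, and \emph{convex} otherwise.

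Given bands, a pair $(Y,b)$ with \emph{thresholds} $b=(b_0,\dots,b_r)$ is \emph{compatible} if $b_j\le Y\le b_{j-1}$ on $B_j$ for each $j$. Let $R_j$ denote $\rho_{g_j}$ computed under $\p(\cdot\mid B_j)$, and set
\[
\Psi(Y,b)=\sum_{j=1}^r\big(w_jb_{j-1}+R_j(Y)\big).
\]
The function $\Psi$ is continuous, and adding a constant to $Y$ and to all thresholds adds the same constant to $\Psi$.

\begin{lemma}\label{lem:band}
Let $h\in\cH$ be left-continuous with $r$ pieces.
\begin{itemize}
\item[(i)] If $(Y,b)$ is compatible, then $\rho_h(Y)\le\Psi(Y,b)$. Every $Y$ admits bands and compatible thresholds for which equality holds.
\item[(ii)] Suppose that $(Y,b)$ and $(G,a)$ are compatible with the same bands, and that $Y$ and $G$ are comonotonic on each concave band. Then
\[
\Psi(Y+G,b+a)\ge\Psi(Y,b)+\rho_h(G).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma_j(t)=\min\{1,(t-\tau_{j-1})_+/(\tau_j-\tau_{j-1})\}$. Then
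\[
h(t)=\sum_{j=1}^r\big(w_j\id_{\{\sigma_j(t)>0\}}+g_j(\sigma_j(t))\big).
\]
Compatibility gives $\p(Y>y\mid B_j)=\sigma_j(\p(Y>y))$ for every $y$. Hence
\[
\rho_h(Y)=\sum_{j=1}^r\Big(w_j\esssup_{B_j}Y+R_j(Y)\Big)\le\Psi(Y,b).
\]
For equality, choose the bands in decreasing order of $Y$, which is possible on an atomless space. Then take $b_{j-1}=\esssup_{B_j}Y$ and $b_r=\essinf Y$.

For (ii), we have $R_j(Y+G)\ge R_j(Y)+R_j(G)$ for every $j$. This follows from comonotonic additivity on concave bands and from (F2) on convex bands. Sum over $j$ and apply (i) to $(G,a)$.
\end{proof}

The next lemma is a standard compactness argument.

\begin{lemma}\label{lem:lim}
Suppose that the market is viable and that each $h_i$ is left-continuous. Let $C$ be a constant with the following property: every simple allocation of a simple $X$ with $0\le X\le1$ can be replaced, without raising the total risk, by an allocation of $X$ with $\sum_i\osc(X_i)\le C$. Then every $X\in\cX^\perp$ has an optimal allocation with $\sum_i\osc(X_i)\le C\osc(X)$.
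\end{lemma}

\begin{proof}
For constant $X$, any constant allocation is optimal. Otherwise, we may assume $\essinf X=0$ and $\esssup X=1$. Take simple $X^k\to X$ uniformly, with $0\le X^k\le1$. Since $\Phi$ is finite and $1$-Lipschitz, there are allocations $(X_i^k)_i$ of $X^k$ with $\sum_i\osc(X_i^k)\le C$ whose total risks converge to $\Phi(X)$. After cash transfers, they are uniformly bounded.

Along a subsequence, the laws of $(X^k,X_1^k,\dots,X_n^k)$ converge weakly. Using a uniform random variable independent of $X$ and a regular conditional distribution, we can realize the limit law as that of $(X,X_1,\dots,X_n)$. Then $\sum_iX_i=X$ and $\sum_i\osc(X_i)\le C$.

For every $y$, we have $\liminf_k\p(X_i^k>y)\ge\p(X_i>y)$. Since $h_i$ is increasing and left-continuous, Fatou's lemma gives $\rho_{h_i}(X_i)\le\liminf_k\rho_{h_i}(X_i^k)$. Thus $(X_1,\dots,X_n)$ is optimal.
\end{proof}

We can now prove the main existence result.

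\begin{theorem}\label{th:ex}
Suppose that $h_i\in\cH$ is left-continuous with $r_i<\infty$ pieces, for each $i\in[n]$. Then the conditions of Theorem~\ref{th:fin} are also equivalent to each of the following.
\begin{itemize}
\item[(vi)] Some $X\in L^\infty$ has an optimal allocation.
\item[(vii)] Every $X\in\cX^\perp$ has an optimal allocation.
\end{itemize}
When they hold, the allocation in (vii) can be chosen so that
\[
\sum_{i=1}^n\osc(X_i)\le C\osc(X),\qquad\text{where } C=(3n\Lambda+1)!\ \text{ and }\ \Lambda=\prod_{i=1}^n3r_i .
\]
\end{theorem}

\begin{proof}
Clearly (vii) implies (vi), and (vi) implies (v). Assume that the market is viable. We verify the hypothesis of Lemma~\ref{lem:lim} for a simple $X$ with $0\le X\le1$ and a simple allocation $(X_1,\dots,X_n)$.

\emph{Step 1: a configuration of minimal width.} For each $i$, choose bands for $X_i$ that give equality in Lemma~\ref{lem:band}(i), and keep them fixed. The $X_i$ and all the bands generate a finite $\sigma$-field, whose atoms of positive probability we call \emph{states}.

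A \emph{configuration} is a family of compatible pairs $(Y_i,b_i)$ such that each $Y_i$ is constant on states and $\sum_iY_i=X$. Its \emph{cost} is $\sum_i\Psi_i(Y_i,b_i)$, and its \emph{width} is $D=\sum_i(b_{i,0}-b_{i,r_i})$. Among configurations whose cost is at most $\sum_i\rho_{h_i}(X_i)$, choose one of minimal width. A minimizer exists because cash transfers preserve cost and width, and the configurations with $b_{i,r_i}=0$ for $i<n$ and width below a given bound form a compact set. By Lemma~\ref{lem:band}(i), it suffices to prove $D\le C$.

\emph{Step 2: improvement on cells.} In a given state, call agent $i$
\begin{itemize}
\item \emph{averse} if the state lies in a concave band of that agent;
\item \emph{pinned} if it lies in a convex band and $Y_i$ equals one of the two thresholds of the band;
\item \emph{free} if it lies in a convex band and $Y_i$ is strictly between these thresholds.
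\end{itemize}
Group the states into \emph{cells} according to each agent's band, type and, for a pinned agent, threshold. There are at most $\Lambda$ cells.

On each cell $S$, apply (F3) under $\p(\cdot\mid S)$ to the shares of the averse agents. The new shares are constant on states. They stay within the range of the old shares on $S$, so compatibility is preserved. Each concave band is a union of cells, so the agent's share decreases in convex order conditionally on that band. By (F2), the cost does not increase. The thresholds and cells are unchanged. We may thus assume that, on each cell, the averse agents' shares are increasing functions of their sum.

\emph{Step 3: a linear system of bounded size.} If $i$ is not free on $S$, let $\ell_{i,S}$ and $u_{i,S}$ be the minimum and maximum of $Y_i$ on $S$. If $i$ is free on $S$, let them be the lower and upper thresholds of the band. Put
\[
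\alpha_S=\sum_{i\text{ not free}}\ell_{i,S}+\sum_{i\text{ free}}u_{i,S},\qquad
\beta_S=\sum_{i\text{ not free}}u_{i,S}+\sum_{i\text{ free}}\ell_{i,S}.
\]
By Step~2, the agents who are not free attain their minima on $S$ in a common state, and likewise their maxima. Evaluating $X$ in these states gives $\alpha_S\ge0$ and $\beta_S\le1$.

For each agent $i$, \emph{mark} the thresholds $b_{i,j}$ and all points $\ell_{i,S}$ and $u_{i,S}$. List the gaps between consecutive distinct marked points, for all agents together, in a vector $\delta\in\R^q$. Then $q\le\sum_i(r_i+2\Lambda)\le3n\Lambda$, and the entries of $\delta$ sum to $D$. We may assume $q\ge1$.

For any two cells $S,S'$, possibly equal, $\beta_S-\alpha_{S'}$ is a sum over $i$ of a difference of two marked points of agent $i$. Hence $\beta_S-\alpha_{S'}=\gamma_{S,S'}^\top\delta$ for a vector $\gamma_{S,S'}\in\{-1,0,1\}^q$ that records the gaps between those points. Consequently, $\delta$ belongs to
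\[
P=\big\{z\in\R^q_+:\gamma_{S,S'}^\top z\le1\text{ for all cells }S,S'\big\}.
\]

\emph{Step 4: $P$ is bounded.} Suppose not. Then there is a nonzero $z\in\R^q_+$ with $\gamma_{S,S'}^\top z\le0$ for all $S,S'$. We use $z$ to construct a gamble that can be removed from the configuration.

Let $T_i$ be a continuous increasing function on $[b_{i,r_i},b_{i,0}]$ that is affine on each gap and rises there by the corresponding entry of $z$. Define $\alpha_S^T$ and $\beta_S^T$ as in Step~3, with $T_i$ applied to the $i$th summand. Then $\beta_S^T-\alpha_{S'}^T=\gamma_{S,S'}^\top z\le0$. After adding a constant to $T_1$, we have
\begin{equation}\label{eq:T}
\beta_S^T\le0\le\alpha_S^T\qquad\text{for every cell }S.
\end{equation}

In each state of a cell $S$, set $G_i=T_i(Y_i)$ for the agents who are not free. For the free agents, choose $G_i\in[T_i(\ell_{i,S}),T_i(u_{i,S})]$ so that $\sum_iG_i=0$. This is possible by \eqref{eq:T}: the lowest choices give a sum at most $\beta_S^T$, and the highest give a sum at least $\alpha_S^T$. If no agent is free, these two bounds already force the sum to be zero. Thus $(G_i)_i$ is a gamble, and $(G_i,a_i)$ is compatible for $a_{i,j}=T_i(b_{i,j})$.

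For small $\varepsilon>0$, each map $y\mapsto y-\varepsilon T_i(y)$ is increasing. Since there are finitely many states, free agents also remain strictly between their thresholds when $\varepsilon(G_i,a_i)$ is subtracted. Hence $(Y_i-\varepsilon G_i,\,b_i-\varepsilon a_i)_i$ is a configuration. On each concave band of agent $i$, both $Y_i-\varepsilon G_i$ and $\varepsilon G_i$ are increasing functions of $Y_i$. Lemma~\ref{lem:band}(ii) and viability give
\[
\sum_i\Psi_i(Y_i-\varepsilon G_i,b_i-\varepsilon a_i)\le\sum_i\Psi_i(Y_i,b_i)-\varepsilon\sum_i\rho_{h_i}(G_i)\le\sum_i\Psi_i(Y_i,b_i).
\]
The width has decreased by $\varepsilon\sum_kz_k>0$, which contradicts its minimality.

\emph{Step 5: the bound.} The set $P$ is therefore a polytope. Each vertex solves an invertible $q\times q$ linear system whose coefficients and right-hand side lie in $\{-1,0,1\}$. By Cramer's rule, its coordinates are at most $q!$. Thus $D\le q\cdot q!\le C$.
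\end{proof}

Theorem~\ref{th:ex} says that a viable market never needs bets that are very large relative to the aggregate risk. Any allocation that is too spread out contains a gamble whose removal does not raise the total risk. The constant $C$ depends on neither the law of $X$ nor the slopes of the distortion functions, and no strict inequality is required in the viability condition.

\subsection{Two general agents}

In the two-agent setting of \citet{GRW25}, one agent may have any shape of distortion function, and the constant is linear in the number of pieces of the other.

\begin{theorem}\label{th:two}
Let $h_1,h_2\in\cH$ be left-continuous, and suppose that $h_2$ has $r<\infty$ pieces. Then every $X\in\cX^\perp$ has an optimal allocation if and only if $h_1\ge\tilde h_2$. In that case, it can be chosen with $\osc(X_1)+\osc(X_2)\le(6r+1)\osc(X)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:fin} and Remark~\ref{rem:two}, the condition $h_1\ge\tilde h_2$ is equivalent to viability, so it is necessary. Assume that it holds. Let $(X_1,X_2)$ be a simple allocation of a simple $X$ with $0\le X\le1$, and choose bands and thresholds $b$ with $\Psi(X_2,b)=\rho_{h_2}(X_2)$.

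We reduce each difference $b_{j-1}-b_j$ to at most $3$, one at a time, without changing the others or raising $\rho_{h_1}(X_1)+\Psi(X_2,b)$. At the end, $\osc(X_2)\le3r$ and $\osc(X_1)\le3r+1$, so Lemma~\ref{lem:lim} applies.

Fix a band $B=B_j$ with $u=b_j$, $v=b_{j-1}$ and $v-u>3$. It suffices to find $d\ge v-u-3$ and a simple $G$ such that
\begin{itemize}
\item[(a)] $G=d$ on the earlier bands and $G=0$ on the later bands, while $0\le G\le d$ and $u\le X_2-G\le v-d$ on $B$;
\item[(b)] $X_1+G$ and $-G$ are comonotonic;
\item[(c)] if $B$ is concave, then $X_2-G$ and $G$ are comonotonic.
\end{itemize}
Indeed, let $a_k=d$ for $k<j$ and $a_k=0$ for $k\ge j$. By (a), the pairs $(G,a)$ and $(X_2-G,b-a)$ are compatible. By (b), (c) and Lemma~\ref{lem:band}(ii),
\[
\rho_{h_1}(X_1)+\Psi(X_2,b)\ge\rho_{h_1}(X_1+G)+\Psi(X_2-G,b-a)+\rho_{h_1}(-G)+\rho_{h_2}(G).
\]
The last two terms have a nonnegative sum by viability.

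\emph{Case 1: $B$ is convex.} Take $d=v-u-1$ and $G=\min\{d,(-u-X_1)_+\}$. Since $X_2-u-1\le-u-X_1\le X_2-u$, property (a) holds. Property (b) holds because $-G$ is an increasing $1$-Lipschitz function of $X_1$.

\emph{Case 2: $B$ is concave.} First rearrange $X_1$ on $B$, keeping its conditional law, so that it is comonotonic with $X$ on $B$. Reset $X_2=X-X_1$. This leaves $\rho_{h_1}(X_1)$ unchanged. By (F4) and (F2), it preserves compatibility and does not raise $\Psi(X_2,b)$.

Let $E$ be the set of $y\in(u+1,v-1)$ for which there are no $\omega,\omega'\in B$ with
\[
X(\omega)>X(\omega')\qquad\text{and}\qquad X_2(\omega')<y<X_2(\omega).
\]
The values of $(X,X_1)$ on $B$ form a finite increasing chain. At each step of the chain, $X_2$ rises by no more than $X$ does, so the upward moves of $X_2$ have total length at most $1$. They cover every point of $(u+1,v-1)\setminus E$. Hence $d:=|E|\ge v-u-3$, where $|\cdot|$ is Lebesgue measure.

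Set $G=|E\cap(-\infty,X_2)|$. Properties (a) and (c) are immediate. For (b), suppose that $G(\omega)>G(\omega')$, so that the interval $I=(X_2(\omega'),X_2(\omega))$ meets $E$. Since $X_1+G=X-(X_2-G)$, we must show that
\[
X(\omega)-X(\omega')\le|I\setminus E|.
\]
If $\omega,\omega'\in B$, the left side is nonpositive by the definition of $E$. Otherwise, $I$ contains $(u,u+1)$ or $(v-1,v)$, and the right side is at least $1$.
\end{proof}

\section{Sharpness of the results}\label{s:sharp}

Most of our examples use a formula for two agents who share a Bernoulli gain.

\begin{lemma}\label{lem:stair}
Let $(X_1,X_2)$ be an allocation of $-\id_B$. For $u\in[0,1)$ and $k\in\mathbb Z$, put $s_k=\p(X_1>u+k)$ and $t_k=\p(-X_2>u+k)$. For each $u$, the intervals $(s_k,t_k]$ are disjoint, finitely many of them are nonempty, and their total length is $\p(B)$. Moreover,
\begin{equation}\label{eq:stair}
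\rho_{h_1}(X_1)+\rho_{h_2}(X_2)=-\int_0^1\sum_k\big(\tilde h_2(t_k)-h_1(s_k)\big)\,\mathrm du .
\end{equation}
Conversely, for any finite family of disjoint intervals $(s_k,t_k]\subseteq(0,1]$ of total length $\p(B)$, some allocation of $-\id_B$ has total risk $-\sum_k(\tilde h_2(t_k)-h_1(s_k))$.
\end{lemma}

\begin{proof}
Since $-X_2=X_1+\id_B$, we have $s_k\le t_k\le s_{k-1}$ and
\begin{equation}\label{eq:len}
t_k-s_k=\p\big(B\cap\{u+k<-X_2\le u+k+1\}\big).
\end{equation}
This gives the claims about the intervals. Formula \eqref{eq:stair} follows by writing the total risk as $\rho_{h_1}(X_1)-\rho_{\tilde h_2}(-X_2)$ and cutting the integrals into unit lengths.

For the converse, take a uniform $V$ with $B=\{V\in\bigcup_k(s_k,t_k]\}$. Set $X_1=\sum_k\id_{\{V\le s_k\}}$ and $X_2=-\sum_k\id_{\{V\le t_k\}}$.
\end{proof}

\subsection{The assumptions for existence}

In each of the next three examples, the market is viable, exactly one assumption of Theorem~\ref{th:ex} fails, and there is no optimal allocation.

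\begin{example}[Infinitely many pieces]\label{ex:smooth}
Let $h(t)=t+\varepsilon e^{-1/t}\sin(\pi/t)$, with $h(0)=0$. For small $\varepsilon>0$, this is a strictly increasing $C^\infty$ distortion function. Take $h_1=h$ and $h_2=\tilde h$. Let $E=\{t\in(0,1):h'(t)>1\}$ and $X=-\id_B$, where $\p(B)=|E|$.

By Lemma~\ref{lem:stair}, the total risk of any allocation is an average of quantities $-\int_Fh'$, where $F$ is a finite union of intervals with $|F|=|E|$. Every such $F$ is realized by an allocation, so $\Phi(X)=-\int_Eh'$. The function $h'-1$ has countably many zeros and changes sign infinitely often. Thus no such $F$ equals $E$ almost everywhere, and $\int_Fh'<\int_Eh'$ for all of them. The infimum is not attained.
\end{example}

\begin{example}[No left continuity]
Let $h_1(t)=\id_{\{t\ge1/2\}}$ and $h_2(t)=\min\{2t,1\}$, so that $h_1\ge\tilde h_2=(2t-1)_+$. Let $X=-\id_B$ with $\p(B)=1/2$. A term in \eqref{eq:stair} is positive only if $s_k<1/2<t_k$. At most one interval has this property, and then $t_k<1$. Hence every allocation has total risk greater than $-1$. The intervals $(1/2-\varepsilon,1-\varepsilon]$ show that $\Phi(X)=-1$.
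\end{example}

\begin{example}[No randomization]
Let $\Omega=[0,1]$ with Lebesgue measure, and let $X(\omega)=\omega$. Take $h_1=h_2=h$ with $h(t)=3t^2-2t^3=\tilde h(t)$. Then $\rho_h(Y)$ is the expected median of three independent copies of $Y$.

Write an allocation as $(W+X,-W)$. Since $X$ has a continuous law, Fubini's theorem shows that $W+sX$ has a continuous law for almost every $s$. Let $V_s$ be its survival function evaluated at $W+sX$, which is uniform. Differentiating the median in $s$ gives
\[
\rho_h(W+X)-\rho_h(W)=\int_0^1\E[Xh'(V_s)]\,\mathrm ds=\frac32\int_0^1\E\big[X(1-|2V_s-1|^2)\big]\,\mathrm ds\ge\frac38 .
\]
The last step is H\"older's inequality, and equality requires $|2V_s-1|=X$ for almost every $s$. The event $\{V_s>1/2\}$ would then be independent of $X$, which is impossible because $X$ generates $\mathcal F$.

On the other hand, for any $\varepsilon>0$ there is a uniform $V$ such that $|2V-1|$ is uniformly within $\varepsilon$ of $X$. With $W=-kV$, the total risk tends to $\E[Xh'(V)]\le3/8+\varepsilon$ as $k\to\infty$. So $\Phi(X)=3/8$, and this value is not attained.
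\end{example}

\subsection{The size of the test and of the shares}

Fix $m\ge1$, and let $d=1/(2m+2)$ and $x_j=2jd$ for $j\in[m]$. Take lengths $\ell_j\in(0,d]$ and values $v_j>0$ with $\sum_jv_j=1$. Consider two agents with
\begin{equation}\label{eq:knap}
\rho_{h_1}=\sum_{j=1}^mv_j\VaR_{x_j},\qquad\rho_{h_2}=\sum_{j=1}^mv_j\VaR_{1-x_j-\ell_j}.
\end{equation}
Both have index at most $m$ and $m+1$ pieces. Since $\tilde h_2(t)=\sum_jv_j\id_{\{t\ge x_j+\ell_j\}}$, we have $h_1\ge\tilde h_2$. Call $I_j=(x_j,x_j+\ell_j]$ the $j$th \emph{item}. For $s\le t$,
\begin{equation}\label{eq:item}
\tilde h_2(t)-h_1(s)\le\sum_{j:\,I_j\subseteq(s,t]}v_j,
\end{equation}
with equality when $(s,t]$ is an item. Lemma~\ref{lem:stair} and monotonicity of the inf-convolution now give
\begin{equation}\label{eq:KP}
\rho_{h_1}\dsquare\rho_{h_2}(-\id_B)=-\KP(\p(B)),\qquad
\KP(x)=\max\Big\{\sum_{j\in Q}v_j:Q\subseteq[m],\ \sum_{j\in Q}\ell_j\le x\Big\}.
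\end{equation}
Thus the optimal value for two agents can encode a knapsack problem.

\begin{proposition}\label{pr:sharp}
The following hold.
\begin{itemize}
\item[(i)] For every $m\ge1$ and $n\ge3$, there is a market with indices $(m,m,0,\dots,0)$ that is not viable, and in which every gamble with negative total risk has at least $2m+1=1+\sum_i\kappa_i$ outcomes.
\item[(ii)] For the agents in \eqref{eq:knap} and $\p(B)=\sum_j\ell_j$, every optimal allocation of $-\id_B$ has $\osc(X_2)\ge m-2$. Hence linear growth in $r$ is optimal in Theorem~\ref{th:two}.
\item[(iii)] For finite convex combinations of VaRs with rational weights and levels, deciding viability is coNP-complete. This remains true for $n=3$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) In \eqref{eq:knap}, take $v_j=1/m$ and $\ell_j=d/(2m)$. Give every other agent the concave distortion function
\[
h_3(t)=\min\{1,\,1-1/m+t/(md)\},\qquad t>0.
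\]
Let $X_3=\id_B$ with $\p(B)=d/2$, and let agents $1$ and $2$ share $-\id_B$. By \eqref{eq:KP}, the total risk can be made equal to $h_3(d/2)-1<0$. So the market is not viable.

By Theorem~\ref{th:red}(i) and the proof of Theorem~\ref{th:fin}, it suffices to show that every admissible design with $c(M^\top\pi)<1$ for some probability vector $\pi$ has size at least $2m+1$. The agents of index $0$ own at most one column together. They own at least one, because agents $1$ and $2$ alone form a viable market. After scaling and subtracting a constant, we obtain a gamble with negative total risk in which $X_3=\id_B$ and $X_1+X_2=-\id_B$, where $\p(B)>0$.

By \eqref{eq:stair}, there is a $u$ with
\[
\sum_k\big(\tilde h_2(t_k)-h_1(s_k)\big)>h_3(\p(B))>1-1/m.
\]
The left side is at most $1$ by \eqref{eq:item}, so $\p(B)<d$. By \eqref{eq:item} again, every item lies in one of the intervals $(s_k,t_k]$. An interval of length less than $d$ contains at most one item, and if it contains one, its endpoints lie in $(0,1)$. Therefore each of $X_1$ and $-X_2$ has at least $m$ distinct tail probabilities in $(0,1)$. Agents $1$ and $2$ thus own at least $m$ columns each, and the size is at least $2m+1$. Since the design is admissible, this also shows that $\kappa_1=\kappa_2=m$.

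(ii) The optimal value is $-1$. By \eqref{eq:stair} and \eqref{eq:item}, for almost every $u$ the intervals $(s_k,t_k]$ cover all items. Their total length is $\sum_j\ell_j$ and the items are separated, so at least $m$ of the intervals are nonempty. The claim follows from \eqref{eq:len}.

(iii) By Theorem~\ref{th:fin}, failure of viability is certified by an admissible design, which has polynomial size, and a vector $\pi$. To see that $\pi$ can also have polynomial size, let $\bar p_e$ be the smallest VaR level of agent $\iota(e)$ that is at least $p_e$, or $1$ if there is none. Then $c(\bar p)=c(p)$. Any vertex of the polytope of probability vectors with $M^\top\pi\le\bar p$ is a valid certificate. So the problem is in coNP.

Deciding whether $\KP(\alpha)>\theta$, for rational data and $\alpha,\theta\in(0,1)$, is a rescaled form of the knapsack problem and is NP-hard \citep{K72}. Add to \eqref{eq:knap} a third agent with $\rho_{h_3}=\theta\VaR_0+(1-\theta)\VaR_\alpha$. We claim that the market is viable if and only if $\KP(\alpha)\le\theta$.

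If $\KP(\alpha)>\theta$, take $X_3=\id_B$ with $\p(B)=\alpha$. Then $\rho_{h_3}(X_3)=\theta$, and \eqref{eq:KP} gives a gamble with negative total risk. If $\KP(\alpha)\le\theta$, take any gamble and put $a=\VaR_\alpha(X_3)$, $b=\esssup X_3-a$ and $B=\{X_3>a\}$. Then $\p(B)\le\alpha$ and $X_1+X_2\ge-a-b\id_B$. By \eqref{eq:KP},
\[
\rho_{h_1}(X_1)+\rho_{h_2}(X_2)\ge-a-b\theta=-\rho_{h_3}(X_3).\qedhere
\]
\end{proof}

For two agents, gambles with two outcomes always suffice. Part (i) shows that from three agents on, no fixed number of outcomes works for all distortion functions. Part (iii) rules out a general polynomial-time criterion unless $\mathrm P=\mathrm{NP}$.

\section{Applications to mixed economies}\label{s:app}

We return to markets in which each agent is risk averse or risk seeking, or has a continuous S-shaped or inverse S-shaped distortion function. All indices are then at most one. By Theorem~\ref{th:fin}, viability is decided by gambles with at most $n+1$ outcomes, in which one share takes at most three values and every other share at most two. For three agents, the test is explicit.

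\begin{proposition}\label{pr:three}
Let $n=3$ and $\kappa_1,\kappa_2,\kappa_3\le1$. The market is viable if and only if
\begin{equation}\label{eq:three}
h_i(p)+h_j(q)\ge\tilde h_k(s)+\tilde h_k(t)
\end{equation}
whenever $\{i,j,k\}=\{1,2,3\}$, $0\le t\le p,q\le s\le1$ and $p+q=s+t$. If the $h_i$ are left-continuous, this condition holds if and only if every $X\in\cX^\perp$ has an optimal allocation.
\end{proposition}

\begin{proof}
Let $A$ and $B$ have probabilities $p$ and $q$, with $\p(A\cup B)=s$ and $\p(A\cap B)=t$. Then \eqref{eq:three} says that the gamble $(\id_A,\id_B,-\id_A-\id_B)$ for agents $(i,j,k)$ has nonnegative total risk. So it is necessary.

In an admissible design, two agents $i,j$ own at most one column each. Up to constants and labeling, the corresponding gamble is $(a\id_A,b\id_B,-a\id_A-b\id_B)$ with $a\ge b\ge0$. Since $\id_A$ and $\id_A+\id_B$ are comonotonic, its total risk is
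\[
(a-b)\big(h_i(p)-\tilde h_k(p)\big)+b\big(h_i(p)+h_j(q)-\tilde h_k(s)-\tilde h_k(t)\big).
\]
Both terms are nonnegative by \eqref{eq:three}, the first being the case $q=t=0$. Theorems~\ref{th:fin} and~\ref{th:ex} complete the proof.
\end{proof}

The following consequences hold for any number of agents.

\begin{proposition}\label{pr:app}
Let $h_1,\dots,h_n\in\cH$.
\begin{itemize}
\item[(i)] Suppose that $h_1,\dots,h_m$ are concave, where $1\le m<n$. The market is viable if and only if the submarket $\{i,m+1,\dots,n\}$ is viable for each $i\in[m]$.
\item[(ii)] For $g\in\cH$, the inequality $\rho_g(\sum_iX_i)\le\sum_i\rho_{h_i}(X_i)$ holds for all $X_1,\dots,X_n\in L^\infty$ if and only if $(h_1,\dots,h_n,\tilde g)$ satisfies condition (i) of Theorem~\ref{th:fin}.
\item[(iii)] In a viable market satisfying the assumptions of Theorem~\ref{th:ex}, let $X\in\cX^\perp$ with $\esssup X\ge C\osc(X)$. Then $\Phi^+(X)=\Phi(X)$, and the common value is attained by a nonnegative allocation.
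\end{itemize}
\end{proposition}

\begin{proof}
For (i), an admissible design involves at most one agent of index $0$. For (ii), the identity $\rho_{\tilde g}(-X)=-\rho_g(X)$ shows that the inequality is exactly viability of the enlarged market. For (iii), the allocation in Theorem~\ref{th:ex} satisfies
\[
\sum_i\essinf X_i\ge\esssup X-\sum_i\osc(X_i)\ge0.
\]
Cash transfers then make all shares nonnegative.
\end{proof}

Part (i) shows that risk-averse agents can be examined one at a time, whatever the other agents' preferences. Part (ii) gives a finite family of tests for quantile inequalities of the kind proved by \citet{ELW18}, whenever the indices are finite. Part (iii) identifies a range of risks for which the nonnegativity constraint has no cost.

\section{Conclusion}\label{s:con}

We have extended the two-agent finiteness theorem of \citet{GRW25} to any number of agents with arbitrary distortion functions, with a sharp bound on the gambles that must be tested. For left-continuous distortion functions with finitely many inflection points, the same condition characterizes the existence of optimal allocations for all risks in $\cX^\perp$. The unrestricted statement that finiteness implies existence is false, even for smooth distortion functions.

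Two questions remain. We have not determined exactly which distortion functions with infinitely many inflection points still guarantee existence. Also, the constant in Theorem~\ref{th:ex} is very large, and we do not know its optimal order when $n\ge3$.

\end{document}
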